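\documentclass[envcountsame,a4paper]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\AX}{\mathsf{AX}}
\newcommand{\EX}{\mathsf{EX}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\lm}{\mathord{\triangleright}}
\newcommand{\rmk}{\mathord{\triangleleft}}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\f}[1]{\mathit{#1}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Tight Bounds for the Synthesis of Succinct Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A system synthesized from a temporal specification can be far smaller as a
program than as a transition system. Fearnley, Peled and Schewe proved that all
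realizable CTL formulas have programs of polynomial size exactly when PSPACE =
EXPTIME, and that these programs can also be fast exactly when EXPTIME
$\subseteq$ P/poly. For LTL they obtained partial results. We characterise the
worst-case size for both logics and for every growth rate. Up to constant
factors, it is the space needed to simulate exponential time, on inputs of
linear length for CTL and of exponential length for LTL. In particular, LTL has
programs of size $2^{O(n)}$ if, and only if, PSPACE = EXPTIME, and fast programs
of this size if, and only if, EXPTIME $\subseteq$ P/poly. We then compare a
program with the smallest transition system for the same LTL formula. Fast
programs of size polynomial in the formula and in the logarithm of the number of
states always exist if, and only if, NEXPTIME $\subseteq$ P/poly. Finally, we
prove unconditionally that some LTL formulas require either exponentially long
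code or doubly exponential response time, however much memory is available.
\end{abstract}

\section{Introduction}

In Church's problem~\cite{Chu63}, a system and its environment take turns
forever. The environment supplies an input, and the system answers with an
output. The task of reactive synthesis is to build a system whose answers meet a
logical specification, whatever the environment does.

Deciding whether such a system exists is EXPTIME-complete for CTL~\cite{KV97}
and 2EXPTIME-complete for LTL~\cite{PR89,Ros92}. The resulting transition
systems can have exponentially and doubly exponentially many states,
respectively. This need not make the systems large, since a program with $n$
bits of memory can pass through $2^n$ states. Fearnley, Peled and
Schewe~\cite{FPS12} therefore represent a system by an online Turing machine,
whose size accounts for both its code and its memory. They call a model of a
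formula \emph{small} if its size is polynomial in the formula, and \emph{fast}
if it also answers each input in polynomial time. They prove that every
realizable CTL formula has a small model if, and only if, PSPACE = EXPTIME, and a
small and fast model if, and only if, EXPTIME $\subseteq$ P/poly.

Neither inclusion is expected to hold, so we would like to know how large the
models really have to be. Let ETIME be the class of languages decidable in time
$2^{O(N)}$ on inputs of length $N$. Our first result replaces the polynomial
threshold by an arbitrary non-decreasing function $s(n)\ge n$
(Theorem~\ref{thm:ctl}):
\begin{quote}
Every realizable CTL formula of length $n$ has a model of size $O(s(O(n)))$ if,
and only if, every language in ETIME can be decided in space $O(s(O(N)))$.
\end{quote}
A corresponding statement holds for simultaneous bounds on size and response
time. At one end of the range, CTL has models of linear size exactly when ETIME
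equals linear space. At the other end, it has models of size $2^{o(n)}$ exactly
when ETIME can be decided in space $2^{o(N)}$. The proof also gives an explicit
family of formulas that is as hard as any other. So the worst formulas are easy
to write down, although it is difficult to prove that they need large models.

For LTL, the conditions in~\cite{FPS12} do not match. It is shown there that
PSPACE = EXPTIME suffices for models of exponential size, while only EXPSPACE =
2EXPTIME is deduced from their existence. It is also shown that EXPTIME
$\subseteq$ P/poly suffices for exponential size and response time, and the
authors point out that their method yields no converse. We close both gaps,
again for every growth rate (Theorem~\ref{thm:ltl}). The most important case is
this:
\begin{quote}
Every realizable LTL formula of size $n$ has a model of size $2^{O(n)}$ if, and
only if, PSPACE = EXPTIME. It has a model of size and response time $2^{O(n)}$
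if, and only if, EXPTIME $\subseteq$ P/poly.
\end{quote}
The reason is that a short LTL formula can make the system read an exponentially
long question before it answers. One model then solves all instances of that
length.

These are worst-case bounds, and they say little about an LTL formula that has a
transition system of moderate size. The question that motivates~\cite{FPS12} is
whether a program can always be exponentially smaller than a transition system.
To ask this formula by formula, let $\nu(\phi)$ be the least number of states in
a transition system for $\phi$. For CTL nothing changes, because $\log\nu(\phi)$
is at most linear in the formula. For LTL a different class appears
(Theorem~\ref{thm:succinct}):
\begin{quote}
Every realizable LTL formula $\phi$ has a model whose size and response time are
polynomial in $|\phi|+\log\nu(\phi)$ if, and only if, NEXPTIME $\subseteq$
P/poly.
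\end{quote}
The equivalence remains true if we only consider formulas with $\nu(\phi)=1$,
which can be realized without any memory. If response time is ignored, then the
exact condition is that witnesses for NEXPTIME can be computed in polynomial
space. This condition implies PSPACE = NEXPTIME. We have not been able to prove
that it is equivalent to that equality.

Each of these results ties a lower bound to an open separation. We obtain an
unconditional bound by measuring the code apart from the memory
(Theorem~\ref{thm:program}):
\begin{quote}
There are realizable LTL formulas of size $O(k)$ all of whose models have more
than $2^k$ bits of code, or take more than $2^{2^k}$ steps to answer some input.
\end{quote}

Programs have also been studied as the target of synthesis by
Madhusudan~\cite{Mad11} and by Gerstacker, Klein and Finkbeiner~\cite{GKF18}.
Br\"utsch~\cite{Bru13} gives lower bounds on the number of Boolean variables
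that such programs need, whereas our last result allows any amount of memory.
Minimising the number of states is the subject of bounded synthesis~\cite{SF07},
and Liberatore~\cite{Lib05} studies succinct solutions for QBF, planning and LTL
satisfiability. From~\cite{FPS12} we take the machine model, and the idea of
forcing a model to predict the outcome of an alternating computation. Our
encodings of computations follow Fischer and Ladner~\cite{FL79} for CTL, and
Vardi and Stockmeyer~\cite{VS85} and Rosner~\cite{Ros92} for LTL. We remove
non-uniformity by the method of Karp and Lipton~\cite{KL82}, and the result for
NEXPTIME relies on the easy witness theorem of Impagliazzo, Kabanets and
Wigderson~\cite{IKW02}.

\section{Preliminaries}

\subsection{CTL and LTL Formulas}

The formulas of CTL and of LTL are given, respectively, by the grammars
\begin{align*}
\phi &::= p \mid \lnot\phi \mid \phi\lor\phi \mid \AX\phi \mid \EX\phi \mid
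\A(\phi\U\phi) \mid \E(\phi\U\phi),\\
\phi &::= p \mid \lnot\phi \mid \phi\lor\phi \mid \X\phi \mid \phi\U\phi.
\end{align*}
We use the standard semantics and the usual abbreviations, including $\F$, $\G$
and $\AG$. The propositions that occur in a formula are partitioned into a set
$\Pi_I$ of inputs and a set $\Pi_O$ of outputs.

The \emph{size} $|\phi|$ is the number of nodes in the parse tree. The
\emph{length} $\|\phi\|$ is the number of bits in a self-delimiting encoding,
which gives the logic, the partition and the formula, and which numbers the
propositions in binary. Thus $|\phi|\le\|\phi\|=O(|\phi|\log(|\phi|+1))$, and
$\|\phi\|=O(|\phi|)$ if the number of propositions is bounded. The distinction
is irrelevant for polynomial bounds. Our sharper bounds use length for CTL and
size for LTL.

A \emph{behaviour} is a function $f:(2^{\Pi_I})^*\to 2^{\Pi_O}$. It defines a
tree with nodes $(2^{\Pi_I})^*$, in which the root is labelled $f(\varepsilon)$
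and the node $w\sigma$ is labelled $\sigma\cup f(w\sigma)$. As in~\cite{FPS12},
the first input letter is fixed, and we take it to be $\emptyset$. A \emph{play}
is the sequence of labels along a branch, with positions numbered from $0$. A
behaviour satisfies a CTL formula if the root of its tree does, and an LTL
formula if all of its plays do. A formula is \emph{realizable} if some behaviour
satisfies it.

\subsection{Mealy Machines}

A Mealy machine has a finite set $R$ of states, a starting state, a transition
function $\tau:R\times 2^{\Pi_I}\to R$, and an output function
$l:R\times 2^{\Pi_I}\to 2^{\Pi_O}$. Its behaviour maps $w$ to the last output
that it produces on the input word $\emptyset w$. It is a \emph{model} of $\phi$
if this behaviour satisfies $\phi$. For a realizable formula, $\nu(\phi)$ is the
least number of states in such a model.

\begin{lemma}
\label{lem:synth}
There is an algorithm that, given a realizable formula $\phi$, outputs a Mealy
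machine that is a model of $\phi$. It takes time $2^{O(|\phi|)}$ for CTL, and
time $2^{2^{O(|\phi|)}}$ for LTL.
\end{lemma}

For LTL this is the theorem of Pnueli and Rosner~\cite{PR89}, applied to
$(\bigwedge_{p\in\Pi_I}\lnot p)\to\phi$ to account for the first letter. For
CTL, exponential time is due to Kupferman and Vardi~\cite{KV97}. We need the
exponent to be linear for any number of inputs, so we include a proof in
Appendix~\ref{app:synth}.

\subsection{Online Turing Machines}

An \emph{online Turing machine} is deterministic, and has a one-way input tape,
a one-way output tape, and a storage tape of fixed finite length over the
alphabet $\{0,1,\sqcup\}$. The storage tape initially holds a binary word
followed by blanks. The machine works in rounds. In each round it reads an input
letter and then writes an output letter, computing on its storage tape as it
goes. Every round must terminate. Letters are spelled out with one bit per
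proposition, so that a small control can handle many propositions. The machine
has a behaviour in the same way as a Mealy machine, and is a model of $\phi$ if
this behaviour satisfies $\phi$. Unless we mention Mealy machines, a model is an
online Turing machine.

The \emph{program} of the machine consists of its control and its initial word,
and the \emph{program length} is the number of bits needed to write these. The
\emph{size} is the program length plus the length of the storage tape. The
\emph{response time} is the largest number of steps in any round.

We use two standard simulations without further comment. A fixed multi-tape
algorithm, together with some hard-wired strings, can be turned into such a
machine at the cost of a constant factor in space and a polynomial in time. A
machine of size $S$ can be simulated from its description in space $O(S)$, with
$S^{O(1)}$ steps per simulated step.

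\subsection{Deciders}

A \emph{decider} for a function $g:\{0,1\}^N\to\{0,1\}$ is a machine of the same
kind that runs for a single round, in which it reads $x$ and writes $g(x)$. We
identify a language with its characteristic function, and allow a separate
decider for each input length. Deciders with size and time at most $S$ can be
converted into circuits of size $(S+N)^{O(1)}$, and conversely. Hence P/poly is
the class of languages with deciders of polynomial size and time.

Throughout the paper, $s$ and $t$ are non-decreasing functions with
$n\le s(n)\le t(n)$. They need not be constructible. A bound such as
$O(s(O(n)))$ means $c\cdot s(cn)$ for some constant $c$ and all $n\ge2$. The
constant may depend on a language under discussion, but not on the formula or
the input. We write QPSPACE for the class of languages decidable in space
$2^{(\log N)^{O(1)}}$.

\section{Small Models Imply Small Space for ETIME}
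\label{sec:lower}

In this section we turn models of CTL formulas into algorithms, while losing
only constant factors in size. We first describe a protocol that forces a system
to decide a language. The same protocol will be used for LTL.

Fix $L\in\text{ETIME}$. This class is closed under complement, and it equals
alternating linear space~\cite{CKS81}. We take alternating machines for $L$ and
for its complement, compress their tapes, and add step counters on a separate
track. Their union is a one-tape machine $\mathcal A$ with the following
properties.
\begin{itemize}
\item On an input $x$, the tape is $\lm x\rmk$. The end markers are never
overwritten or written elsewhere. No move on $\lm$ goes left, and no move on
$\rmk$ goes right.
\item Each state is existential, universal, accepting or rejecting. In an
existential or universal state there are two moves for each scanned symbol,
numbered $0$ and $1$, which may coincide. A move writes a symbol, changes the
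state, and shifts the head left or right. In an accepting or rejecting state the
machine \emph{halts}, and its configuration repeats forever.
\item There are two existential states $q_0$ and $q_1$. Let $C_b(x)$ be the
configuration with tape $\lm x\rmk$ and with the head on $\rmk$ in state $q_b$.
Every computation path from $C_b(x)$ halts, and $C_b(x)$ is winning if, and only
if, $L(x)=b$.
\end{itemize}
Here the \emph{winning} configurations form the least set that contains those
with an accepting state, the existential ones with a winning successor, and the
universal ones with two winning successors.

Fix an input length $N\ge1$, and let $m=N+2$. Let $\Gamma$ consist of the tape
symbols, and of the pairs $(q,\gamma)$, which represent a head in state $q$ on
the symbol $\gamma$. A configuration is then a word in $\Gamma^m$. The protocol
has one input proposition $e$, an output proposition $y$, and an output
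proposition $\sym\gamma$ for each $\gamma\in\Gamma$. A letter is \emph{valid} if
it contains exactly one $\sym\gamma$, and we call this $\gamma$ its symbol. A
valid letter whose symbol has an existential state \emph{selects} the move
numbered by the value of $y$. If the state is universal, then it selects the
move numbered by the value of $e$.

For valid letters $a,a',a''$, we define $\Delta(a,a',a'')\in\Gamma$ to be the
next content of the middle cell. If $a'$ carries a head, then this is the tape
symbol written by its selected move, or the symbol of $a'$ if its state is
halting. Otherwise let $\gamma$ be the symbol of $a'$. If $a$ selects a move to
the right into a state $q$, or failing that, if $a''$ selects a move to the left
into a state $q$, then the value is $(q,\gamma)$. In all remaining cases it is
$\gamma$.

Consider a play $a_0a_1\dots$, and write $u_j$ for the symbol of $a_j$ and $e_j$
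for its value of $e$. The word $x=e_2\dots e_{m-1}$ is the \emph{question} of
the play. The play is \emph{faithful} if the following hold.
\begin{description}
\item[(P1)] All letters are valid, $u_0=\lm$, and $u_1\dots u_m$ is $C_0(x)$ or
$C_1(x)$.
\item[(P2)] For all $j\ge1$, we have $u_{j+m}=\Delta(a_{j-1},a_j,a_{j+1})$.
\item[(P3)] No $u_j$ contains a rejecting state.
\end{description}
A behaviour is faithful if all of its plays are. In other words, the system
copies the question, chooses one of the two starting states, and must then
defend its choice against the environment.

\begin{lemma}
\label{lem:protocol}
A faithful behaviour exists. On every play of every faithful behaviour we have
$u_m=(q_{L(x)},\rmk)$, where $x$ is the question of the play.
\end{lemma}

The proof is in Appendix~\ref{app:protocol}. We now express faithfulness in CTL.
Let $\f{valid}$ and $\f{reject}$ be Boolean formulas saying that the current
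letter is valid, and that it contains a rejecting state. We identify a valid
letter with the conjunction of literals that describes it, and we define
\[
\f{copy}=(e\land\sym1)\lor(\lnot e\land\sym0),\qquad
\f{start}=\sym{(q_0,\rmk)}\lor\sym{(q_1,\rmk)}.
\]
Let $\theta_0=\f{start}$ and $\theta_{i+1}=\f{copy}\land\AX\,\theta_i$. The
formula $\alpha_N$ is the conjunction of
\[
\AG(\f{valid}\land\lnot\f{reject})\ \land\ \sym\lm\ \land\
\AX(\sym\lm\land\AX\,\theta_N)
\]
and, for every triple $a,a',a''$ of valid letters,
\[
\AG\bigl(a\to\AX(a'\to\AX(a''\to\AX^{m-1}\sym{\Delta(a,a',a'')}))\bigr).
\]
A behaviour satisfies $\alpha_N$ exactly when it is faithful. The number of
propositions, and hence of triples, does not depend on $N$. Therefore
$\|\alpha_N\|=O(N)$.

A model $\M$ of $\alpha_N$ yields a decider for $L$ on inputs of length $N$. The
decider simulates $\M$ for $N+3$ rounds. It presents its own input as the
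question, and sets all other input bits to false. It outputs $1$ if
$\sym{(q_1,\rmk)}$ holds in the last round, and $0$ otherwise. This is correct
by Lemma~\ref{lem:protocol}, and so we obtain the following.

\begin{lemma}
\label{lem:alpha}
For every $L\in\text{ETIME}$ and every $N$, the formula $\alpha_N$ is realizable
and has length $O(N)$. A model of $\alpha_N$ with size $S$ and response time $T$
yields a decider for $L$ on length $N$, with size $O(S+N)$ and time
$(S+T+N)^{O(1)}$.
\end{lemma}

These deciders are non-uniform. If only space is measured, then a single
algorithm can search for a suitable one. Model checking the candidates, as is
done in~\cite{FPS12}, would cost a polynomial in space. We lose only a constant
factor by testing the local equations of $\mathcal A$ instead, following Karp
and Lipton~\cite{KL82}. The details are in Appendix~\ref{app:uniform}.

\begin{lemma}
\label{lem:uniform}
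For every $L\in\text{ETIME}$ there are a language $L'\in\text{ETIME}$, a
constant $c$, and a deterministic algorithm that decides $L$ in space
$O(N+S_N)$. Here $S_N$ is the least size of a decider for $L'$ on length
$c(N+2)$.
\end{lemma}

To bound the space needed for $L$, we apply Lemma~\ref{lem:alpha} to $L'$ and
then use Lemma~\ref{lem:uniform}. To bound size and time together, we apply
Lemma~\ref{lem:alpha} to $L$ itself. Since $s$ and $t$ are non-decreasing and at
least linear, this proves the theorem of this section.

\begin{theorem}
\label{thm:lower}
If every realizable CTL formula of length $n$ has a model of size $O(s(O(n)))$,
then every language in ETIME can be decided in space $O(s(O(N)))$. If these
models can also be chosen with response time $t(O(n))^{O(1)}$, then every
language in ETIME has deciders of size $O(s(O(N)))$ and time $t(O(N))^{O(1)}$.
\end{theorem}

\section{Small Space for ETIME Implies Small Models}
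\label{sec:upper}

We now prove the converse of Theorem~\ref{thm:lower}. The idea is to regard the
transition table computed in Lemma~\ref{lem:synth} as a language. A model then
stores only its current state, and recomputes each table entry when it is
needed. The construction works for both logics.

For a CTL formula let $b(\phi)=c\|\phi\|$, and for an LTL formula let
$b(\phi)=2^{c|\phi|}$. We choose the integer $c$ so that $b(\phi)\ge\|\phi\|$,
and so that the algorithm of Lemma~\ref{lem:synth} stops within $2^{b(\phi)}$
steps on every realizable $\phi$. We number the states of the machine that it
outputs with $b(\phi)$ bits, giving the number $0$ to the starting state.

A \emph{query} for $\phi$ consists of the encoding of $\phi$, a state number
$r$, an input letter $\sigma$, and an index $j$ written with $b(\phi)$ bits. All
queries for $\phi$ have the same length $\ell(\phi)$, and
$b(\phi)\le\ell(\phi)\le4b(\phi)$. We put a query into the language $K$ if the
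algorithm outputs, within $2^{b(\phi)}$ steps, a Mealy machine that has a state
$r$ and in which the $j$th bit of the string $\tau(r,\sigma)\,l(r,\sigma)$ is
$1$. This can be tested in time $2^{O(b(\phi))}$, and so $K\in\text{ETIME}$.

Suppose that $\phi$ is realizable, and that $D$ is a decider for $K$ on length
$\ell(\phi)$. Our model stores $\phi$, the description of $D$, and a state
number $r$, which is initially $0$. After reading $\sigma$, it runs a fresh copy
of $D$ for each of the at most $2b(\phi)$ bits of $\tau(r,\sigma)\,l(r,\sigma)$.
It then writes $l(r,\sigma)$ and replaces $r$ by $\tau(r,\sigma)$. It has the
same behaviour as the Mealy machine, which gives the following lemma.

\begin{lemma}
\label{lem:upper}
Let $\phi$ be a realizable formula, and let $\ell=\ell(\phi)$, which is
$O(\|\phi\|)$ for CTL and $2^{O(|\phi|)}$ for LTL. A decider for $K$ on length
$\ell$ with size $S$ and time $T$ yields a model of $\phi$ with size $O(S+\ell)$
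and response time $(S+T+\ell)^{O(1)}$.
\end{lemma}

An algorithm that decides $K$ in space $S$ on inputs of length $\ell$ gives a
decider of size $O(S+\ell)$. Combining Lemma~\ref{lem:upper} with
Theorem~\ref{thm:lower}, we arrive at the characterisation for CTL.

\begin{theorem}
\label{thm:ctl}
Let $s$ and $t$ be non-decreasing, with $n\le s(n)\le t(n)$.
\begin{enumerate}
\item Every realizable CTL formula of length $n$ has a model of size
$O(s(O(n)))$ if, and only if, every language in ETIME can be decided in space
$O(s(O(N)))$.
\item Every realizable CTL formula of length $n$ has a model of size
$O(s(O(n)))$ and response time $t(O(n))^{O(1)}$ if, and only if, every language
in ETIME has deciders of size $O(s(O(N)))$ and time $t(O(N))^{O(1)}$.
\end{enumerate}
\end{theorem}

The ``if'' directions use only the single language $K$. The theorem therefore
also applies to families of bounds, such as all polynomials or all functions
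$2^{o(n)}$. For polynomials we recover, by padding, the two CTL theorems
of~\cite{FPS12}. The two ends of the range are as follows.

\begin{corollary}
CTL has models of linear size if, and only if, ETIME = DSPACE$(O(N))$. It has
models of size $2^{o(n)}$ if, and only if, every language in ETIME can be
decided in space $2^{o(N)}$. It has models of size and response time $2^{o(n)}$
if, and only if, every language in ETIME has circuits of size $2^{o(N)}$.
\end{corollary}

\section{LTL Specifications}
\label{sec:ltl}

Lemma~\ref{lem:upper} already covers LTL. To match it, we express the protocol
of Section~\ref{sec:lower} by an LTL formula $\beta_N$ of size $O(\log N)$.
Condition (P2) relates positions that are $m$ steps apart, and we can no longer
afford $m$ next operators. Instead, the system counts modulo $m$, and the
environment points to the position that is to be checked.

Let $k=\lceil\log_2m\rceil$. We add outputs $r_0,\dots,r_{k-1}$ for the counter,
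and outputs $d_0,\dots,d_{k-1}$ for its carry bits. Let $\f{zero}$ and
$\f{last}$ be the conjunctions of literals saying that the counter is $0$ and
$m-1$. The following formula forces the counter at position $j$ to be
$j\bmod m$:
\begin{align*}
\f{count}={}&\f{zero}\ \land\ \G(\f{last}\to\X\,\f{zero})\ \land\
\G\Bigl(d_0\land\bigwedge_{i<k-1}(d_{i+1}\leftrightarrow(d_i\land r_i))\Bigr)\\
&\land\ \G\Bigl(\lnot\f{last}\to\bigwedge_{i<k}
(\X r_i\leftrightarrow\lnot(r_i\leftrightarrow d_i))\Bigr).
\end{align*}
Given the counter, (P1) and (P3) are expressed by
\[
\f{base}=\G(\f{valid}\land\lnot\f{reject})\land\sym\lm\land\X\sym\lm\land
\X\X\bigl((\f{copy}\land\lnot\f{zero})\U(\f{zero}\land\f{start})\bigr).
\]

We also add an input $z$. A position is \emph{challenged} if it satisfies
$\chi=\X z$. Thus the system learns of a challenge only after it has produced
the output in question. We define
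\begin{align*}
\f{at}(\psi)&=\X(\lnot\chi\U(\chi\land\psi)),\\
\f{same}&=\textstyle\bigwedge_{i<k}(r_i\leftrightarrow\f{at}(r_i)),\\
\f{quiet}&=\lnot\chi\land\lnot\f{zero},\\
\f{once}&=\X\Bigl(\f{quiet}\U\bigl(\f{zero}\land
(\chi\lor\X(\f{quiet}\U(\chi\land\lnot\f{zero})))\bigr)\Bigr).
\end{align*}
The formula $\f{at}(\psi)$ says that there is a later challenged position, and
that the first one satisfies $\psi$. Together, $\f{same}$ and $\f{once}$ say
that this position is exactly $m$ steps away. We let $\beta_N$ be the
conjunction of $\f{count}$, $\f{base}$ and, for every triple of valid letters,
\begin{equation}
\label{eq:step}
\G\Bigl((a\land\X a'\land\X\X a'')\to
\X\bigl((\f{same}\land\f{once})\to\f{at}(\sym{\Delta(a,a',a'')})\bigr)\Bigr).
\end{equation}
There are constantly many conjuncts, and each has size $O(k)$. In
Appendix~\ref{app:beta} we check that $\beta_N$ is realizable, and that every
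model is faithful as long as $z$ stays false. The decider from
Section~\ref{sec:lower} keeps $z$ false, and so it can be used again.

\begin{lemma}
\label{lem:beta}
For every $L\in\text{ETIME}$ and every $N\ge2$, the formula $\beta_N$ is
realizable and has size $O(\log N)$. A model of $\beta_N$ with size $S$ and
response time $T$ yields a decider for $L$ on length $N$, with size $O(S+N)$ and
time $(S+T+N)^{O(1)}$.
\end{lemma}

Suppose that LTL formulas of size $n$ have models of size $O(s(2^{O(n)}))$. Then
$\beta_N$ has a model of size $O(s(N^{O(1)}))$. By Lemmas~\ref{lem:beta}
and~\ref{lem:uniform}, every language in ETIME can be decided in space
$O(s(N^{O(1)}))$. The same follows for EXPTIME, because polynomial padding puts
each of its languages into ETIME. For size and time together we argue in the
same way, omitting Lemma~\ref{lem:uniform}. The converse implications are given
by Lemma~\ref{lem:upper}. This proves the characterisation for LTL.

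\begin{theorem}
\label{thm:ltl}
Let $s$ and $t$ be non-decreasing, with $n\le s(n)\le t(n)$.
\begin{enumerate}
\item Every realizable LTL formula of size $n$ has a model of size
$O(s(2^{O(n)}))$ if, and only if, every language in EXPTIME can be decided in
space $O(s(N^{O(1)}))$.
\item Every realizable LTL formula of size $n$ has a model of size
$O(s(2^{O(n)}))$ and response time $t(2^{O(n)})^{O(1)}$ if, and only if, every
language in EXPTIME has deciders of size $O(s(N^{O(1)}))$ and time
$t(N^{O(1)})^{O(1)}$.
\end{enumerate}
\end{theorem}

Taking linear and quasi-polynomial bounds settles the cases considered
in~\cite{FPS12}, under both readings of ``exponential''.

\begin{corollary}
\label{cor:ltl}
Every realizable LTL formula of size $n$ has a model with
\begin{enumerate}
\item size $2^{O(n)}$ if, and only if, PSPACE = EXPTIME;
\item size and response time $2^{O(n)}$ if, and only if, EXPTIME $\subseteq$
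P/poly;
\item size $2^{n^{O(1)}}$ if, and only if, EXPTIME $\subseteq$ QPSPACE;
\item size and response time $2^{n^{O(1)}}$ if, and only if, every language in
EXPTIME has circuits of quasi-polynomial size.
\end{enumerate}
\end{corollary}

We can also apply Lemmas~\ref{lem:alpha} and~\ref{lem:beta} to the language $K$,
and pass the resulting decider to Lemma~\ref{lem:upper}. This identifies the
hardest formulas, with no complexity assumption.

\begin{corollary}
Let $\alpha_N$ and $\beta_N$ be the formulas for $L=K$. Let $\phi$ be any
realizable CTL or LTL formula, and let $\ell=\ell(\phi)$. A model of either
$\alpha_\ell$ or $\beta_\ell$ with size $S$ and response time $T$ yields a model
of $\phi$ with size $O(S+\ell)$ and response time $(S+T+\ell)^{O(1)}$.
\end{corollary}

Note that $\|\alpha_\ell\|=O(\|\phi\|)$ if $\phi$ is in CTL, and
$|\beta_\ell|=O(|\phi|)$ if $\phi$ is in LTL. So each family attains the worst
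case for its logic, up to a constant factor in the formula. For CTL, this
requires only one input proposition and the operators $\AG$ and $\AX$.

\section{Succinct and Fast Models Imply NEXPTIME $\subseteq$ P/poly}
\label{sec:nexplower}

We now compare a model with the smallest Mealy machine for the same formula. We
call models \emph{succinct} if their size is bounded by a fixed polynomial in
$|\phi|+\log\nu(\phi)$, and \emph{succinct and fast} if their response time is
too. By Lemma~\ref{lem:synth}, succinct and small mean the same for CTL. In this
section we show that succinct models for LTL would compress the witnesses of
every NEXPTIME problem.

A \emph{verifier} consists of a polynomial $p$ and a deterministic algorithm
$V(x,w)$ that runs in time $2^{|x|^{O(1)}}$, where $w$ is the truth table of a
Boolean function on $p(|x|)$ bits. If $V$ accepts, then $w$ is a \emph{witness}
for $x$. We use two notions of an easy witness.
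\begin{itemize}
\item NEXPTIME has \emph{witness circuits} if, for every verifier, each $x$ that
has a witness has one that is computed by a circuit of size $|x|^{O(1)}$.
\item NEXPTIME has \emph{polynomial-space witnesses} if, for every verifier,
there is a polynomial-space algorithm $W$ such that $W(x,\cdot)$ is a witness
for each $x$ that has one.
\end{itemize}

We use the succinct form of the Cook--Levin theorem~\cite{PY86,Pap94}. For each
verifier, we can compute from $x$, in polynomial time, a number $k\ge p(|x|)$
and a circuit $C_x$ with $3k+3$ inputs. The circuit describes a 3-CNF formula
$F_x$, whose variables are indexed by \emph{addresses} in $\{0,1\}^k$. An
assignment $v$ satisfies $F_x$ if
\[
v(\xi)=b\quad\text{or}\quad v(\xi')=b'\quad\text{or}\quad v(\xi'')=b''
\]
whenever $C_x(\xi,b,\xi',b',\xi'',b'')=1$. The witnesses for $x$ are exactly the
restrictions of the satisfying assignments to the first $2^{p(|x|)}$ addresses.

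We construct an LTL formula $\gamma_x$ in which the environment names addresses
and the system gives their values. Its inputs are $\xi_1,\dots,\xi_k$, $b$, $z$,
and one proposition for each gate of $C_x$. Its only output is $y$. We take the
inputs of $C_x$ to be the values of $\xi$ and $b$ at the current position and at
the next two positions. Let $\f{clause}$ say that the proposition for each gate
agrees with the operation of that gate applied to its predecessors, and that the
output gate is true. This formula has size linear in $C_x$. With
$\f{flag}(\psi)=\X(\lnot z\U(z\land\psi))$, we define
\begin{align*}
\gamma_x={}&\G\Bigl(\f{clause}\to\bigl((y\leftrightarrow b)\lor
\X(y\leftrightarrow b)\lor\X\X(y\leftrightarrow b)\bigr)\Bigr)\\
&\land\ \G\Bigl(\bigl(\X\F z\land\textstyle\bigwedge_i
(\xi_i\leftrightarrow\f{flag}(\xi_i))\bigr)\to
(y\leftrightarrow\f{flag}(y))\Bigr).
\end{align*}
The first conjunct requires the answers to satisfy each clause that is
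presented. The second requires an answer to agree with the answer at the next
position flagged by $z$, if the two addresses are equal. If $v$ satisfies $F_x$,
then the Mealy machine with one state that outputs $y=v(\xi)$ is a model of
$\gamma_x$.

Now let $\M$ be any model of $\gamma_x$. It may use its memory, so its answers
need not come from a fixed assignment. We first make it commit to one. We give
it a finite input word in which $z$ is always false, every address occurs, and
every clause of $F_x$ is presented on three consecutive letters with the correct
gate values. Let $\kappa$ be the configuration that $\M$ reaches. Define
$v(\xi)$ to be the answer of $\M$, from $\kappa$, to the letter that has address
$\xi$, has $z$ true, and has all other inputs false.

By the second conjunct, every earlier answer for the address $\xi$ was equal to
$v(\xi)$. By the first conjunct, $v$ therefore satisfies every clause. The word
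leading to $\kappa$ is exponentially long, but $\kappa$ itself can be written in
space linear in the size of $\M$. We obtain a decider for $v$ by hard-wiring
$\kappa$ and simulating one round.

\begin{lemma}
\label{lem:gamma}
If $x$ has a witness, then $\nu(\gamma_x)=1$. A model of $\gamma_x$ with size
$S$ and response time $T$ yields a decider for a satisfying assignment of $F_x$,
with size $O(S+|\gamma_x|)$ and time $(S+T+|\gamma_x|)^{O(1)}$.
\end{lemma}

Suppose that all LTL formulas with $\nu(\phi)=1$ have small and fast models. By
Lemma~\ref{lem:gamma}, NEXPTIME has witness circuits. This implies NEXPTIME
$\subseteq$ P/poly by a known argument (see~\cite{Wil16}), which has two steps.
Firstly, we can try all small circuits in exponential time, and so NEXPTIME =
EXPTIME. Secondly, for $L\in\text{EXPTIME}$, there is a verifier whose only
witness for $1^N$ is the truth table of $L$ on length $N$. Hence $L\in$ P/poly.

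Suppose only that these formulas have small models. Then every satisfiable $F_x$
has a satisfying assignment with a decider of polynomial size. Given $x$ and an
address, we enumerate the deciders up to this size in a fixed order. We test
each one on all clauses, discarding it if a run exceeds its number of
configurations. We then evaluate the first one that passes at the given address.
This takes polynomial space, and the choice of decider depends only on $x$. We
have proved the following.

\begin{theorem}
\label{thm:nexplower}
If all LTL formulas with $\nu(\phi)=1$ have small models, then NEXPTIME has
polynomial-space witnesses. If they have small and fast models, then NEXPTIME
$\subseteq$ P/poly.
\end{theorem}

\section{NEXPTIME $\subseteq$ P/poly Implies Succinct and Fast Models}
\label{sec:nexpupper}

For the converse we again look up entries in a transition table. The table from
Lemma~\ref{lem:synth} may have far more than $\nu(\phi)$ states, so we treat the
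table of a smallest Mealy machine as a witness. We need the easy witness
theorem, whose formulation for arbitrary verifiers appears in~\cite{Wil13}.

\begin{theorem}[\cite{IKW02,Wil13}]
\label{thm:ikw}
If NEXPTIME $\subseteq$ P/poly, then NEXPTIME has witness circuits.
\end{theorem}

Consider the verifier whose input $x$ consists of an LTL formula $\phi$ and a
number $\nu$ in binary. It reads a prefix of $w$ as the table of a Mealy machine
with $\nu$ states and starting state $0$. This table has $\nu\cdot2^{|\Pi_I|}$
entries of equal width, and $2^{O(|x|)}$ bits in all. The verifier accepts if
the table is well formed and the machine is a model of $\phi$. LTL model
checking takes time polynomial in the machine and exponential in the
formula~\cite{LP85}, and so the verifier runs in time $2^{O(|x|)}$.

Let $\phi$ be realizable, and let $x=(\phi,\nu(\phi))$. Then $x$ has a witness,
and $|x|$ is polynomial in $|\phi|+\log\nu(\phi)$. If NEXPTIME $\subseteq$
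P/poly, then Theorem~\ref{thm:ikw} gives a circuit of size $|x|^{O(1)}$ that
computes a witness. Our model stores this circuit and a state number. In each
round it evaluates the circuit on the addresses of the bits of the relevant
table entry, writes the output, and updates the state. It is succinct and fast.
If NEXPTIME has polynomial-space witnesses, then we store $x$ and use
$W(x,\cdot)$ in place of the circuit, which gives a succinct model.

When $\nu(\phi)=1$, succinct models are small. Together with
Theorem~\ref{thm:nexplower}, this completes both equivalences.

\begin{theorem}
\label{thm:succinct}
The following are equivalent.
\begin{enumerate}
\item NEXPTIME $\subseteq$ P/poly.
\item Every realizable LTL formula has a succinct and fast model.
\item Every LTL formula with $\nu(\phi)=1$ has a small and fast model.
\end{enumerate}
The statements are also equivalent if ``and fast'' is deleted from the last two,
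and the first is replaced by ``NEXPTIME has polynomial-space witnesses''.
\end{theorem}

Polynomial-space witnesses exist if PSPACE = EXPTIME$^{\mathrm{NP}}$, since the
latter class can compute the lexicographically first witness. Their existence
implies PSPACE = NEXPTIME, since a candidate assignment can be checked against
$F_x$ in polynomial space. We leave open whether PSPACE = NEXPTIME is
sufficient. This is a question about reducing search to decision, and its
analogue for deterministic exponential time has a negative answer relative to an
oracle~\cite{IT89}.

\section{Short Programs Imply Slow Responses}
\label{sec:program}

Every realizable LTL formula has a model with a short program, if memory is not
counted. The model stores $\phi$, runs the algorithm of Lemma~\ref{lem:synth} in
its first round, and then follows the resulting table. Its program length is
$O(\|\phi\|)$, and its response time is $2^{2^{O(|\phi|)}}$. In this section we
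show that doubly exponential response time cannot be avoided unless the program
is exponentially long.

We encode a decider by its program, together with the length of its storage tape
in binary. The following lemma is a standard diagonalisation, which we give in
Appendix~\ref{app:diag}.

\begin{lemma}
\label{lem:diag}
There is a language $L\in\text{ETIME}$ such that, for every $N\ge1$, no decider
with an encoding of at most $N$ bits computes $L$ on length $N$ in time $2^N$.
\end{lemma}

Let $N=4^k$, and let $\psi_k$ be the formula $\beta_N$ for this language. It is
realizable and has size $O(k)$. Suppose that it has a model $\M$ with program
length at most $2^k$ and response time at most $2^{2^k}$. In its first $N+3$
rounds, $\M$ makes at most $(N+3)2^{2^k}$ steps. We may therefore shorten its
storage tape to $2^{O(2^k)}$ cells, if it is longer, without affecting these
rounds.

The decider of Lemma~\ref{lem:beta} simulates only these rounds. Its program
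consists of a fixed simulator, the program of $\M$, and the binary
representations of $N$ and of the shortened tape length. Its own tape has
$2^{O(2^k)}$ cells. Hence its encoding has $O(2^k)$ bits, and it runs in time
$2^{O(2^k)}$. For large $k$, these quantities are at most $N$ and $2^N$, which
contradicts Lemma~\ref{lem:diag}.

\begin{theorem}
\label{thm:program}
There are realizable LTL formulas $\psi_k$ of size $O(k)$ with the following
property. For all sufficiently large $k$, every model of $\psi_k$ has program
length greater than $2^k$ or response time greater than $2^{2^k}$, regardless of
the length of its storage tape.
\end{theorem}

The bound on response time is optimal up to a constant factor in $k$, by the
model described at the start of this section. By Corollary~\ref{cor:ltl},
raising the bound on program length to $2^{\omega(k)}$ would prove that EXPTIME
$\nsubseteq$ P/poly.

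\appendix
\newpage

\section{Proof of Lemma~\ref{lem:synth}}
\label{app:synth}

It remains to treat CTL. We adapt the elimination procedure of Emerson and
Halpern~\cite{EH85} to trees that have exactly one child for each input letter.

\begin{proof}
Let $u_0,\dots,u_{h-1}$ be the until subformulas of $\phi$. We may assume that
$h\ge1$, by adding a valid conjunct. Let $\mathrm{cl}$ consist of the
subformulas of $\phi$, together with $\Q\X u$ for each subformula
$u=\Q(\psi_1\U\psi_2)$, where $\Q\in\{\A,\E\}$. Then
$|\mathrm{cl}|=O(|\phi|)$. A \emph{type} is a set $H\subseteq\mathrm{cl}$ that
respects $\lnot$ and $\lor$, and in which, for each such $u$,
\[
u\in H\quad\text{if, and only if,}\quad
\psi_2\in H\text{ or }\{\psi_1,\Q\X u\}\subseteq H.
\]
We say that $u$ is \emph{pending} in $H$ if $u\in H$ and $\psi_2\notin H$.

Let $Z$ be a set of types. An \emph{expansion} of $H$ in $Z$ is a map
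$g:2^{\Pi_I}\to Z$ with the following properties.
\begin{itemize}
\item For all $\sigma$, we have $g(\sigma)\cap\Pi_I=\sigma$.
\item A formula $\EX\psi\in\mathrm{cl}$ is in $H$ exactly when some $g(\sigma)$
contains $\psi$.
\item A formula $\AX\psi\in\mathrm{cl}$ is in $H$ exactly when every $g(\sigma)$
contains $\psi$.
\end{itemize}
For $u=\Q(\psi_1\U\psi_2)$, let $Z_u^0$ be the set of types in $Z$ that contain
$\psi_2$. We obtain $Z_u^{r+1}$ from $Z_u^r$ by adding each $H\in Z$ that
contains $u$ and has an expansion $g$ in $Z$ with $g(\sigma)\in Z_u^r$. This is
required for all $\sigma$ if $\Q=\A$, and for some $\sigma$ if $\Q=\E$. The
\emph{$u$-rank} of $H$ is the least $r$ with $H\in Z_u^r$, if there is one.

We start with the set $Z$ of all types. We repeatedly delete a type that has no
expansion in $Z$, or that contains some $u$ but has no $u$-rank, until no such
type remains.

\paragraph{Some initial type survives.}
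Take a behaviour that satisfies $\phi$, and give each node of its tree the type
consisting of the formulas of $\mathrm{cl}$ that hold there. Suppose that all of
these types are still in $Z$. The children of a node give an expansion of its
type. If $u$ holds at a node, then for some $r$ it is fulfilled within $r$
steps, on some path if $\Q=\E$, and on all paths if $\Q=\A$. The latter case
uses K\"onig's lemma. Induction on $r$ shows that the type of the node is in
$Z_u^r$. Hence none of these types is ever deleted, and the final set $Z$
contains a type $H_0$ with $\phi\in H_0$ and $H_0\cap\Pi_I=\emptyset$.

\paragraph{The machine.}
For each $H\in Z$ and each index $i<h$, we fix an expansion $g$ of $H$. If $u_i$
is pending in $H$ with rank $r$, then we choose an expansion that witnesses this
rank, and we call a letter $\sigma$ \emph{focused} if
$g(\sigma)\in Z_{u_i}^{r-1}$. Otherwise we choose any expansion, and no letter
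is focused. From the state $(H,i)$, on input $\sigma$, the machine outputs
$g(\sigma)\cap\Pi_O$. It moves to $(g(\sigma),i)$ if $\sigma$ is focused, and to
$(g(\sigma),(i+1)\bmod h)$ otherwise. A separate starting state outputs
$H_0\cap\Pi_O$ and moves to $(H_0,0)$.

Label each node of the resulting tree with the state reached there. A focused
step keeps the index $i$ and decreases the $u_i$-rank. So no path ends in an
infinite sequence of focused steps, and every index occurs infinitely often on
every path.

We show by induction that a subformula holds at a node labelled $(H,i)$ exactly
when it belongs to $H$. For propositions, Boolean operators and next operators,
this follows from the definitions. Let $u=u_j=\Q(\psi_1\U\psi_2)$. The nodes
whose type contains $u$ form a fixed point of the equation
$Y=\psi_2\lor(\psi_1\land\Q\X\,Y)$. The nodes that satisfy $u$ form its least
fixed point, and so their types contain $u$.

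Conversely, suppose that $u$ belongs to the type of a node. If $\Q=\A$, then we
follow an arbitrary path from it. If $\Q=\E$, then, for as long as $u$ is
pending, we move to a child whose type contains $u$, and we choose a focused
letter whenever the index is $j$. In both cases, $\psi_1$ holds while $u$ is
pending, and $u$ remains in the type at the next node. If $u$ stayed pending
forever, then the index would reach $j$, and all later steps would be focused.
This is impossible, so the path reaches $\psi_2$, and $u$ holds. In particular,
the root satisfies $\phi$.

\paragraph{Running time.}
There are $2^{O(|\phi|)}$ types, and the procedure searches for an expansion
$2^{O(|\phi|)}$ times. Each search imposes some conditions that every
$g(\sigma)$ must meet, and at most $|\mathrm{cl}|+1$ demands that must each be
met by some $g(\sigma)$. We process the letters $\sigma$ in order. At each stage
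we record which sets of demands can have been met so far, with one partial map
for each set. There are $2^{|\Pi_I|}$ stages, and there are $2^{O(|\phi|)}$ sets
and choices of $g(\sigma)$ at each stage. So each search, and hence the whole
construction, takes time $2^{O(|\phi|)}$. \qed
\end{proof}

\section{Proof of Lemma~\ref{lem:protocol}}
\label{app:protocol}

\begin{proof}
For $i\ge0$, let block $i$ consist of the positions $im+1,\dots,(i+1)m$, and let
$B_i$ be the word of symbols in this block. We claim that, under (P1) and (P2),
each $B_i$ is a configuration, and $B_{i+1}$ is its successor under the move
selected at its head position.

We use induction on $i$. The definition of $\Delta$ gives the correct symbol
whenever its three arguments lie in block $i$. For the first cell, the left
argument is at position $0$, which has no head, or on the marker $\rmk$ of the
preceding block, from which a head never moves right. So the first cell of
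$B_{i+1}$ is correct, and in particular its tape symbol is $\lm$. This cell is
the right argument for the last cell of block $i$. A head never moves left from
$\lm$, and so the last cell of $B_{i+1}$ is also correct.

We now construct a faithful behaviour. It outputs the symbols required by (P1)
and (P2), and chooses $q_{L(x)}$ at position $m$. This is possible because each
symbol depends only on the current input and on earlier letters. When it reaches
the head position of block $i$, it knows all of $B_i$. For $i=0$, this is
because the head is on the last cell, and for $i>0$ it is because $B_i$ is
determined by block $i-1$. If $B_i$ is existential and winning, then it sets $y$
to select a winning successor. By induction, every $B_i$ is winning, and so (P3)
holds.

Finally, suppose that a play of a faithful behaviour has $u_m=(q_b,\rmk)$ with
$b\ne L(x)$. We keep the inputs up to position $m$, and choose the later inputs
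as follows. The configuration $B_0$ is existential and not winning, so $B_1$ is
not winning. For $i\ge1$, the configuration $B_i$ is determined before block $i$
begins. If it is universal and not winning, then we set $e$, throughout the
block, to the number of a move whose result is not winning. If it is existential
and not winning, then neither successor is winning. Hence no $B_i$ on this play
is winning. All computation paths from $B_0$ halt, so some $B_i$ has a rejecting
state. This contradicts (P3). \qed
\end{proof}

\section{Proof of Lemma~\ref{lem:uniform}}
\label{app:uniform}

\begin{proof}
Let $\mathcal A$ be the machine for $L$ from Section~\ref{sec:lower}, and encode
each element of $\Gamma$ with $c$ bits. Let $L'$ be the set of encodings of
winning configurations. There are $2^{O(m)}$ configurations of length $m$, and
the winning ones can be found by iterating their definition. Hence
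$L'\in\text{ETIME}$.

Call a decider $D$ on length $c(N+2)$ \emph{consistent} if it gives an answer on
every configuration of length $N+2$, and its answers satisfy the following
equations. The answer is $1$ if the state is accepting, and $0$ if it is
rejecting. It is the disjunction of the answers for the two successors if the
state is existential, and their conjunction if the state is universal. Every
decider for $L'$ is consistent. Conversely, a consistent decider agrees with
$L'$ on each configuration from which all paths halt, by induction on the length
of the longest such path.

On an input $x$ of length $N$, our algorithm tries $S=1,2,\dots$ in turn. For
each $S$, it enumerates the deciders of size at most $S$, and tests each one on
all configurations. A run is abandoned once it exceeds the number of possible
configurations of the decider, which needs a counter of $O(S+\log N)$ bits. Thus
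stage $S$ uses space $O(N+S)$. The algorithm finds a consistent decider by stage
$S_N$, and returns its answer on $C_1(x)$. All paths from $C_1(x)$ halt, and so
this answer is $L(x)$. \qed
\end{proof}

\section{Proof of Lemma~\ref{lem:beta}}
\label{app:beta}

\begin{proof}
Consider a play that satisfies $\f{count}$. The positions at which $\f{zero}$
holds are the multiples of $m$. It follows that $\f{base}$ holds exactly when
(P1) and (P3) do.

Fix a position $j$, and let $j'$ be the first challenged position after $j$, if
there is one. The outer until operator in $\f{once}$ moves to the first multiple
of $m$ after $j$, and requires that no challenge comes before it. The rest of
the formula requires that this position is $j'$, or that $j'$ comes strictly
before the next multiple of $m$. So $\f{once}$ holds at $j$ exactly when $j'$
exists and the interval $(j,j']$ contains one multiple of $m$. If $j'$ exists,
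then $\f{same}$ holds at $j$ exactly when $j'\equiv j\pmod m$. Hence
$\f{same}\land\f{once}$ holds at $j$ exactly when $j'=j+m$. The
formulas~\eqref{eq:step} therefore assert the equation in (P2) for precisely
those $j\ge1$ for which $j'=j+m$.

A faithful behaviour exists by Lemma~\ref{lem:protocol}. If we extend it with
the counter and carry bits, and let it ignore $z$, then it satisfies $\beta_N$.
So $\beta_N$ is realizable.

Conversely, let $f$ satisfy $\beta_N$, and consider a play on which $z$ is
always false. This play satisfies (P1) and (P3). To check (P2) at $j\ge1$, take
the play with the same inputs, except that $z$ is true at position $j+m+1$. Its
only challenged position is $j+m$, and so it satisfies
$u_{j+m}=\Delta(a_{j-1},a_j,a_{j+1})$. The two plays agree up to position $j+m$,
and so the original play satisfies this equation too.

Thus, if we fix $z$ to be false and hide the counter and carry bits, then $f$
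becomes a faithful behaviour. By Lemma~\ref{lem:protocol}, its output at
position $m$ gives $L(x)$. The decider described before Lemma~\ref{lem:alpha}
finds this output by simulating $N+3$ rounds, which gives the stated bounds.
\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:diag}}
\label{app:diag}

\begin{proof}
Fix $N\ge1$, and let $x_0,\dots,x_N$ be the first $N+1$ binary strings of length
$N$. No other string of this length will be in $L$. We begin with the list of
all encodings of at most $N$ bits, which has fewer than $2^{N+1}$ entries.

For $i=0,\dots,N$, we run each remaining decider on $x_i$ for $2^N$ steps. We
choose $L(x_i)$ to be a value that at most half of them output, and we remove
every decider that did not output this value. After $N+1$ stages the list is
empty, so every decider fails on some $x_i$. The construction makes $2^{O(N)}$
runs of at most $2^N$ steps each, and hence $L\in\text{ETIME}$. \qed
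\end{proof}

\end{document}
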